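# Unsourced Random Access in MIMO Quasi-Static Rayleigh Fading Channels at Linear Load: Exact Energy and User Limits over All Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study unsourced random access with $n$ channel uses, $L$ receive antennas and no channel state information. About $\mu n$ users are active, each sends $rL$ nats, and $\ln n\ll L\ll n$. The multi-user converse of Gao et al. for this channel covers only codebooks with i.i.d. entries, and removing that restriction has been posed as an open problem. We prove a non-asymptotic converse for all codes and derive two exact limits from it. First, up to an explicit load $\mu_0(r)$, we determine the minimum energy-per-bit and show that Gaussian codebooks attain it. Second, we show that the largest load that can be served with bounded codeword energy is the value $\mu^*(r)$ of an explicit linear program. This value equals one exactly when $r\ge r_c\approx2.13$. For every smaller $r$, it exceeds the load permitted by the i.i.d. converse. That converse is therefore the true limit at moderate loads, but cannot be extended to all codes at high loads. Both limits are reached without knowing the number of active users.

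**Index Terms:** Converse bound, energy efficiency, MIMO unsourced random access, noncoherent communication, random matrices.

## I. Introduction

### A. Background and Related Works

In unsourced random access (URA) [2], many devices share one codebook and the receiver lists the messages that were sent. When a multi-antenna receiver does not know the fading, two questions govern system design. How much energy does each bit require? How many users fit into one coherence block?

Gao et al. [1], [4], [5] derived finite-blocklength benchmarks for these questions. Their converse bounds are of two kinds. The single-user bounds hold for all codes but ignore interference. The multi-user bound [1, Theorem 7], which builds on [3], accounts for interference and for the cost of learning the fading, but assumes a codebook with i.i.d. entries. Removing this assumption is posed as an open problem in [5] and again in [1, Section IV-B].

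The difficulty is that a converse needs a lower bound on the log-determinant of the received covariance. For a general codebook, this quantity is not determined by the power. Slots, colliding pilots, sparse spreading and unequal energies all change it. Letting the users cooperate, as in [7], gives general bounds but discards their independence.

The scaling laws in [6] and [1] give orders of growth for arrays much larger than the blocklength. The systems evaluated numerically in [1], [5] have different proportions. The blocklength is a few thousand at most, the number of users is comparable to it, and the numbers of antennas and payload bits are both about one hundred. We study the limit that has these proportions.

**Table I. Converse results for noncoherent MIMO random access**

| Result | Codes covered | Multi-user | Matching achievability |
|---|---|---|---|
| [1, Theorems 5, 6] | all | no | no |
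| [4], [5], [1, Theorem 7] | i.i.d. ensembles | yes | no |
| [1, Theorems 8, 9] | all | no | in order, for $L\gg n$ |
| This paper | all | yes | with exact constants, for $\ln n\ll L\ll n$ |

### B. Main Contributions

*Converse for All Codes:* Theorem 2 is a non-asymptotic multi-user converse that assumes nothing about the codebook beyond the power constraint. Its proof shows that, after $o(L)$ nats per user are revealed, any codebook can be compared with a Gaussian one.

*Minimum Energy-per-Bit:* Theorem 3 gives the exact minimum for all loads $\mu\le\mu_0(r)$. For 100 bits and 128 antennas, the main example of [1], this range extends to 0.615 users per channel use.

*Maximum Number of Active Users:* Theorem 4 gives the exact maximum load for every $r$. Corollary 1 locates its phase transition and shows that it exceeds the i.i.d. limit whenever $r<r_c$.

For $\mu_0(r)<\mu<\mu^*(r)$, we prove that the minimum energy is finite and bound it on both sides, but we do not determine it.

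Several ingredients come from earlier work. Lemma 2 is an energy-increment argument in the style of Frieze and Kannan [11]. The functional in Lemma 4 has the form found by Hachem, Loubaton and Najim [12] for non-centered matrices with independent entries. Our way of choosing its coefficients is related to adaptive interpolation [13]. The decoder is a subset-threshold decoder of the kind used in [14]. Gaussian inputs on noncoherent channels were analyzed in [8]. Unequal powers are used in URA schemes [9], and were optimized by linear programming for coherent CDMA in [10].

Section II gives the model, Section III the results, and Section IV numerical values. Section V concludes. Proofs are in the appendices.

*Notation:* For a matrix $A$, $|A|$ is the determinant, $\|A\|$ the operator norm and $A^H$ the conjugate transpose. The order $\preceq$ is the positive semidefinite order. Entropies are in nats, $[K]=\{1,\dots,K\}$, and $\mathsf D_y$ is the unit mass at $y$.

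## II. System Model

We use the model of [1]. There are $\mathrm K_a$ active users with independent messages $W_k$, uniform on $[M]$, and $J=\log_2M$. User $k$ sends the codeword $x_k\in\mathbb C^n$ of its message. The receiver observes
$$Y=\sum_{k=1}^{\mathrm K_a}x_kh_k^T+Z\in\mathbb C^{n\times L},\tag{1}$$
where the entries of $h_k$ and $Z$ are i.i.d. $\mathcal{CN}(0,1)$ and unknown. Given the messages, the columns of $Y$ are i.i.d. $\mathcal{CN}(0,F)$, where $F=I+\sum_kx_kx_k^H$.

**Definition 1.** An $(n,M,\epsilon_{\rm MD},\epsilon_{\rm FA},P)$ code consists of $M$ codewords with $\|x\|^2\le nP$ and a decoder that outputs a list $\hat{\mathcal W}$. Both may depend on common randomness. With $\mathcal W$ the set of sent messages and $0/0=0$, we require
$$\mathbb E\frac{|\{k:W_k\notin\hat{\mathcal W}\}|}{\mathrm K_a}\le\epsilon_{\rm MD},\qquad \mathbb E\frac{|\hat{\mathcal W}\setminus\mathcal W|}{|\hat{\mathcal W}|}\le\epsilon_{\rm FA}.\tag{2}$$

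In [1] the list size is also capped by the number of potential users. Our converse does not use this cap, and our decoder may obey it.

For the asymptotic results, we fix $\mu,r>0$ and any sequence of systems such that, as $n\to\infty$,
$$\frac{\mathrm K_a}{n}\to\mu\ \text{ in probability},\qquad\frac{\ln M}{L}\to r,\qquad\frac{L}{\ln n}\to\infty,\qquad\frac Ln\to0.\tag{3}$$
Let $\mathcal E^*(\mu,r)$ be the infimum of the constants $\mathcal E$ for which there are codes with $nP\le\mathcal E$ and $\epsilon_{\rm MD},\epsilon_{\rm FA}\to0$. It is $\infty$ if there is no such constant. The minimum energy-per-bit is $\mathcal E^*/J$ to first order.

## III. Data Detection

Define
$$\psi(y)=y-\ln(1+y),\qquad\Gamma_r(y)=\min\{\ln(1+y),\,y-r\}.\tag{4}$$
Let $a=a(r)>0$ solve $\psi(a)=r$. Then $\Gamma_r(y)=\ln(1+y)$ exactly when $y\ge a$. For a finite measure $\nu$ on $(0,\infty)$ with bounded support, put
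$$V(\nu)=\min_{v>0}\Big\{v-1-\ln v+\int\ln(1+pv)\,\nu(dp)\Big\},\qquad f(\mu,\mathcal E)=\ln(1+\mu\mathcal E)-V(\mu\mathsf D_{\mathcal E}).\tag{5}$$

**Lemma 1.** For $\mu>0$, $f$ is strictly increasing in $\mathcal E$. As a function of $\mu$, it is concave and increasing on an interval $[0,\bar\mu(\mathcal E)]$ and decreasing beyond it. The threshold $\bar\mu$ decreases with $\mathcal E$ and is parametrized by $y>0$ as
$$\mathcal E=\frac{y}{1+1/y-1/\ln(1+y)},\qquad\bar\mu=\Big(1+\frac1y\Big)\Big(\frac1{\ln(1+y)}-\frac1y\Big).\tag{6}$$

*Proof.* See Appendix C. ∎

Thus $\hat f(\mu,\mathcal E)=f(\min\{\mu,\bar\mu(\mathcal E)\},\mathcal E)$ is concave and nondecreasing in $\mu$, and $\hat f\ge f$.

### A. Achievability Bound

**Theorem 1.** Assume (3). Let $\nu$ be a finitely supported measure on $(0,\infty)$ of mass $\mu$, with largest support point $p_{\max}$. Suppose that for some $r'>r$,
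$$v-1-\ln v+\int\Gamma_{r'}(pv)\,\nu(dp)\ge V(\nu)\qquad\text{for all }v>0.\tag{7}$$
Then $\mathcal E^*(\mu,r)\le p_{\max}$. The decoder does not need to know $\mathrm K_a$.

*Proof sketch.* Each message receives a Gaussian codeword whose energy level is drawn from $\nu/\mu$. The decoder returns a largest list all of whose large subsets pass a likelihood-ratio test. Appendix A gives the full proof. ∎

### B. Non-Asymptotic Converse Bound

For Gaussian codebooks in the regime (3) with vanishing errors, the ensemble bound [1, Theorem 7] becomes
$$\mu r\le f(\mu,nP).\tag{8}$$
The next theorem replaces it with two bounds that hold for every code.

**Theorem 2.** For each $\mathcal E>0$ there is a constant $C$ with the following property. Let $\mathrm K_a=K\ge2$ be known, let $nP\le\mathcal E$, and assume $\lambda=\ln(KL)/L\le1$. Put
$$\rho=\frac{\ln M}{L},\qquad\eta=(\epsilon_{\rm MD}+2\epsilon_{\rm FA})\rho+C\lambda^{1/5}.$$
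Then every $(n,M,\epsilon_{\rm MD},\epsilon_{\rm FA},P)$ code satisfies
$$\rho-\eta\le\frac nK\,\hat f\Big(\frac Kn,\mathcal E\Big).\tag{9}$$
Moreover, there is a measure $\nu$ of mass $K/n$ on $[0,5\mathcal E+1]$ such that
$$\int\big[\ln(1+y)-\Gamma_\rho(sy)\big]\,\nu(dy)\le\ln\frac1s+\frac Kn\eta\qquad\text{for all }s\in(0,1].\tag{10}$$

*Proof sketch.* We reveal a short label of each codeword. This splits the codeword into a known part, which acts as a pilot, and a remainder with small projections on fixed directions. We then replace the remainders one at a time by deterministic matrices. A fixed-point argument produces a matrix $Q$ that expresses $\mathbb E\ln|F|$. Fano's inequality for all users gives (9). Applied to the users that are weak as measured by $Q$, it gives (10). In both cases the pilots can only lower the bound. Appendix B gives the full proof. ∎

The proof uses only the independence of the users, so Theorem 2 also holds for individual codebooks. It requires no relation between $L$ and $n$.

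### C. Asymptotic Analysis

Let $\mathcal E_G(\mu,r)$ be the solution of $f(\mu,\mathcal E)=\mu r$, or $\infty$ if there is none. This is the energy predicted by the ensemble bound.

**Theorem 3.** Under (3),
$$\inf\{\mathcal E:\hat f(\mu,\mathcal E)\ge\mu r\}\le\mathcal E^*(\mu,r)\le\mathcal E_G(\mu,r).$$
The loads with $\mathcal E_G<\infty$ and $\mu\le\bar\mu(\mathcal E_G(\mu,r))$ form a nonempty interval with endpoints $0$ and $\mu_0(r)$. On this interval,
$$\mathcal E^*(\mu,r)=\mathcal E_G(\mu,r).\tag{11}$$
The curve $\mu_0$ is traced by (6), with $\mu_0=\bar\mu$ and $r=f(\bar\mu,\mathcal E)/\bar\mu$.

*Proof.* See Appendix C. ∎

In this range, no use of slots, pilots, sparse spreading or power control improves on the Gaussian codebook to first order. The situation changes at high load.

**Theorem 4.** Let $\mu^*(r)$ be the supremum of the total mass of the measures $\nu$ on $[a,\infty)$ that satisfy
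$$\int\big[\Gamma_r(y)-\Gamma_r(sy)\big]\,\nu(dy)\le\ln\frac1s\qquad\text{for all }s\in(0,1].\tag{12}$$
Under (3), $\mathcal E^*(\mu,r)<\infty$ if $\mu<\mu^*(r)$, and $\mathcal E^*(\mu,r)=\infty$ if $\mu>\mu^*(r)$.

*Proof.* See Appendix D. ∎

Up to scaling, $\nu$ describes the codeword energies. The parameter $s$ indexes the stages of a receiver that works from the strongest users to the weakest.

For comparison, let $\mu_G(r)=\sup\{\mu:\mathcal E_G(\mu,r)<\infty\}$ be the largest load allowed by (8). Appendix E shows that $\mu_G=1$ for $r\ge1$. For $r<1$, it shows that $\mu_G=1+1/y_0$, where $y_0>0$ solves $\psi(y_0)=r(1+y_0)$.

**Corollary 1.** Let $a_c$ be the smallest $a$ for which
$$\frac a{1+\theta}\ge\frac1\theta+\int_1^\infty\frac{t^{\theta-1}}{1+at}\,dt\quad\text{for some }\theta\in(0,1),\tag{13}$$
and let $r_c=\psi(a_c)$. Then:

1. $\max\{1,1/a(r)\}\le\mu^*(r)\le1+1/a(r)$.
2. $\mu^*(r)=1$ if and only if $r\ge r_c$.
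3. $\mu^*(r)>\mu_G(r)$ for every $r<r_c$.

*Proof.* See Appendix E. ∎

When $\mu_G<\mu<\mu^*$, the ensemble bound is violated at every power, yet reliable codes of bounded energy exist. The restriction on the codebook in [1, Theorem 7] therefore cannot simply be dropped.

## IV. Numerical Results

Table II evaluates the limiting formulas, using $y=1,2,4,8$ in (6). These values are limits and not finite-size guarantees.

**Table II. Limits for several payloads**

| $r$ (nats per antenna) | $\mathcal E^*$ as $\mu\to0$ | $\mu_0(r)$ | $\mathcal E^*$ at $\mu_0$ | $\mu_G(r)$ |
|---|---|---|---|---|
| 0.221 | 0.82 | 0.885 | 1.79 | 1.71 |
| 0.542 | 1.43 | 0.615 | 3.39 | 1.19 |
| 1.152 | 2.37 | 0.464 | 6.36 | 1 |
| 2.171 | 3.72 | 0.371 | 11.94 | 1 |

The second row corresponds to $J=100$ and $L=128$. There the limiting minimum $E_b/N_0$ rises from about $-18.4$ dB to $-14.7$ dB as the load grows from 0 to 0.615.

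Solving (13) gives $a_c\approx3.68$ and $r_c\approx2.13$. For loads just above one user per channel use, the ensemble bound caps the payload at 1 nat (1.44 bits) per antenna. The true limit is $r_c$, or about 3.08 bits per antenna.

## V. Conclusion

We have proved a multi-user converse for noncoherent MIMO URA that holds for all codes. At linear load, it gives the exact minimum energy-per-bit up to $\mu_0(r)$ and the exact maximum load for every payload. Gaussian codebooks are optimal in the first range, while unequal energies are needed near the maximum load when $r<r_c$. The exact energy between $\mu_0$ and $\mu^*$ remains open. So do the exact limits for fixed error probabilities, for $L$ proportional to $n$, and for codeword energies that grow with $n$.

## Appendix A: Proof of Theorem 1

We use the following formula of Shamai and Verdú [15]. Let $X$ have independent columns $\mathcal{CN}(0,p_kI/n)$ with bounded $p_k$ and $\frac1n\sum_k\mathsf D_{p_k}\to\nu'$. Then, for $c\ge1$,
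$$\frac1n\mathbb E\ln|cI+XX^H|\to\min_{v>0}\Big\{cv-1-\ln v+\int\ln(1+pv)\,\nu'(dp)\Big\}.\tag{14}$$
By a subsequence argument, this approximation is uniform when $c$ and the $p_k$ are bounded and there are $O(n)$ columns. We also use Gaussian concentration [16]: a $c$-Lipschitz function of i.i.d. $\mathcal{CN}(0,1)$ variables deviates from its mean by more than $ct$ with probability at most $2e^{-t^2}$.

*Code.* Fix $\zeta>0$. Give each message an independent level $p\sim\nu/\mu$ and a codeword distributed as $\mathcal{CN}(0,pI/n)$. A user stays silent if its codeword has energy above $p_{\max}+\zeta$. With probability tending to one, no active user is silent and no two users collide.

We may therefore analyze $K=\mu n+o(n)$ distinct messages with unmodified codewords. We condition on these messages and on all levels, and assume that the levels of the sent messages satisfy $\frac1n\sum_k\mathsf D_{p_k}\to\nu$.

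Let $\phi(Y|X_{\mathcal V})$ be the density of $Y$ when the message set $\mathcal V$ is sent. For $S\subset\mathcal V$, let $\bar\phi_S$ be its average over fresh codewords for $S$ with the same levels. Call $\mathcal V$ *admissible* if
$$\phi(Y|X_{\mathcal V})\ge M^{|S|}\,\bar\phi_S(Y|X_{\mathcal V\setminus S})\quad\text{for all }S\subset\mathcal V\text{ with }|S|\ge\zeta n.$$
The decoder outputs a largest admissible set.

*False messages.* Suppose $S=\mathcal V\setminus\mathcal W$ has size $j\ge\zeta n$. Its codewords are independent of $(Y,X_{\mathcal V\setminus S})$, so $\phi/\bar\phi_S$ has mean one. By Markov's inequality, $\mathcal V$ is admissible with probability at most $M^{-j}$. There are at most $2^KM^j/j!$ such sets, and $2^K\sum_{j\ge\zeta n}1/j!\to0$. Hence, with probability tending to one, every admissible set has fewer than $\zeta n$ false messages.

*The true set.* For $S\subset\mathcal W$ with $|S|\ge\zeta n$, put
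$$A_S=I+\sum_{k\notin S}x_kx_k^H,\qquad\sigma_S=\frac1n\sum_{k\in S}p_k,\qquad G_S=\frac1n\sum_{k\in S}p_kh_kh_k^H.$$
Let $g_1,\dots,g_L$ be the eigenvalues of $G_S$. Let $q_S$ be the density of $Y$ given $X_{S^c}$ and $(h_k)_{k\in S}$. With probability tending to one, the following four estimates hold for all such $S$ simultaneously.

1. The ratio $\bar\phi_S/q_S$ has mean one. Markov's inequality and a union bound give $\ln(\bar\phi_S/q_S)\le2K$.

2. Under $q_S$, a unitary change of antenna basis makes the columns of $Y$ independent, with covariances $A_S+g_lI$. Hence
$$\ln\frac{\phi(Y|X_{\mathcal W})}{q_S(Y)}=\sum_l\ln|A_S+g_lI|-L\ln|F|+\chi_S-\chi.$$
Each of $\chi_S$ and $\chi$ is a sum of $nL$ independent unit exponentials. A deviation of $nL^{2/3}$ has probability $e^{-\Omega(nL^{1/3})}$, so $\chi_S-\chi=o(nL)$.

3. Put $\omega_S^2=\sum_l(\sqrt{g_l}-\sqrt{\sigma_S})^2$. Then
$$\mathbb E\omega_S^2\le\mathbb E\|G_S-\sigma_SI\|_F^2/\sigma_S\le p_{\max}L^2/n.$$
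Singular values are 1-Lipschitz in the Frobenius norm, so $\omega_S$ is $\sqrt{p_{\max}/n}$-Lipschitz in the fading. Concentration with $t=\sqrt K$ gives $\omega_S=O(1+L/\sqrt n)=o(\sqrt L)$. Since $u\mapsto\ln(c+u^2)$ is 1-Lipschitz for $c\ge1$,
$$\sum_l\ln|A_S+g_lI|\ge L\ln|A_S+\sigma_SI|-n\sqrt L\,\omega_S=L\ln|A_S+\sigma_SI|-o(nL).$$

4. For the same reason, $\ln|A_S+\sigma_SI|$ and $\ln|F|$ are $\sqrt{p_{\max}}$-Lipschitz in the standardized codeword entries. They lie within $O(\sqrt n)$ of their means.

Combining these estimates with (14) gives
$$\frac1L\ln\frac{\phi}{\bar\phi_S}\ge\min_{v>0}\Big\{n(v-1-\ln v)+\sum_{k\in S}p_kv+\sum_{k\notin S}\ln(1+p_kv)\Big\}-nV(\nu)-o(n).$$
The minimizer lies in a fixed compact subinterval of $(0,1]$. Use $p_kv\ge\Gamma_{r'}(p_kv)+r'$ for $k\in S$ and $\ln(1+p_kv)\ge\Gamma_{r'}(p_kv)$ for $k\notin S$. By (7), the right side is at least $|S|r'-o(n)$, which exceeds $|S|\ln M/L$ for large $n$.

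Thus $\mathcal W$ is admissible. The output has at least $K$ elements and fewer than $\zeta n$ false ones, so it misses fewer than $\zeta n$ messages. Both error probabilities are at most $\zeta/\mu+o(1)$. Letting $\zeta\to0$ slowly completes the proof. ∎

## Appendix B: Proof of Theorem 2

In this appendix, $C$ denotes constants that depend only on $\mathcal E$. The random vectors in Lemmas 2–4 take finitely many values. Define
$$\Delta_N(\xi)=\max_{\|v_1\|,\dots,\|v_N\|\le1}\mathbb E\max_{j\le N}|v_j^H\xi|.$$
This quantity also bounds the expectation when the $v_j$ are random and independent of $\xi$. If $\|\xi\|^2\le4\mathcal E$, then $\Delta_N(\xi)\le C$ and $\|\mathbb E\xi\xi^H\|\le C\Delta_N(\xi)$.

### A. Three Lemmas

**Lemma 2.** Let $\|x\|^2\le\mathcal E$, $N\ge1$ and $\delta>0$. There is a label $\tau=\tau(x)$, taking at most $(4N)^{2\mathcal E/\delta^2}$ values, such that $\xi=x-\mathbb E[x|\tau]$ satisfies $\mathbb E\,\Delta_N(\xi|\tau)\le\delta$. Here $\Delta_N(\xi|\tau)$ is computed under the conditional law.

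*Proof.* Start with a constant label. If the conclusion fails, there are vectors $v_j(\tau)$ in the unit ball with $\mathbb E\max_j|v_j^H\xi|>\delta$. Append to the label a pair $(j,\beta)\in[N]\times\{\pm1,\pm i\}$ that maximizes $\Re(\beta v_j^H\xi)$, and call the new label $\tau'$. Let $m=\mathbb E[x|\tau]$ and $m'=\mathbb E[x|\tau']$. Since $\beta v_j^H$ is a function of $\tau'$,
$$\mathbb E\|m'-m\|\ge\mathbb E\,\Re\big(\beta v_j^H\,\mathbb E[\xi|\tau']\big)=\mathbb E\,\Re(\beta v_j^H\xi)>\delta/\sqrt2.$$
Therefore $\mathbb E\|m'\|^2-\mathbb E\|m\|^2=\mathbb E\|m'-m\|^2>\delta^2/2$. Since $\mathbb E\|m\|^2\le\mathcal E$, this can happen at most $2\mathcal E/\delta^2$ times. ∎

**Lemma 3.** Let $A\succeq I$ be deterministic. Let $\xi,z_1,\dots,z_K$ be independent, with $\|\xi\|^2\le4\mathcal E$ and $\|z_j\|^2\le\mathcal E$. Then $R=(A+\sum_jz_jz_j^H)^{-1}$ satisfies
$$\mathbb E|\xi^H(R-\mathbb ER)\xi|\le C\sqrt{\Delta_K(\xi)}.$$

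*Proof.* Let $R_j$ be the inverse with $z_j$ omitted. By the Sherman–Morrison formula, $R_j-R=u_ju_j^H$, where $u_j=(1+z_j^HR_jz_j)^{1/2}Rz_j$. Since $R_j\preceq I$, we have $\|u_j\|\le1$ and
$$\sum_ju_ju_j^H\preceq(1+\mathcal E)R\Big(\sum_jz_jz_j^H\Big)R\preceq(1+\mathcal E)I.$$
The Efron–Stein inequality [16, Theorem 3.1] bounds the variance of a function by the sum of its mean squared distances from any functions that omit one variable each. Applying it for fixed $\xi$ gives
$$\mathbb E|\xi^H(R-\mathbb ER)\xi|^2\le\mathbb E\sum_j|u_j^H\xi|^4\le C\,\mathbb E\max_j|u_j^H\xi|\le C\Delta_K(\xi).\qquad∎$$

**Lemma 4.** Let $x_k=m_k+\xi_k$ be at most $K$ independent vectors, with $m_k$ deterministic and $\|m_k\|^2,\|x_k\|^2\le\mathcal E$. The $\xi_k$ need not be centered. Let $A\succeq I$ and $T\succeq0$ be deterministic, and put $t_k=\xi_k^HT\xi_k$. There are functions $\kappa_k=\kappa_k(\xi_k)\in[0,1]$, continuous in $T$, such that
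$$\tilde F=A+\sum_k\Big(\mathbb E[\kappa_k\xi_k\xi_k^H]+\frac{m_km_k^H}{1+t_k}\Big)$$
satisfies
$$\Big|\,\mathbb E\ln\Big|A+\sum_kx_kx_k^H\Big|-\mathbb E\ln|\tilde F|-\sum_k\mathbb E[\ln(1+t_k)-\kappa_kt_k]\,\Big|\le C\sum_k\sqrt{\Delta_K(\xi_k)}.\tag{15}$$

*Proof.* Replace the terms $x_kx_k^H$ by their counterparts in $\tilde F$, one at a time. Consider one step and drop the index $k$. Let $R$ be the inverse of the current matrix with this user's term removed. It is independent of $\xi$ and has the form required in Lemma 3. Put $\Delta=\Delta_K(\xi)$, $b=m^HRm$, $\hat t=\xi^H(\mathbb ER)\xi$, and
$$\kappa(\xi)=\mathbb E_R\int_0^1\frac{du}{1+b+t+u(\hat t-t)}.$$
Continuity in $T$ follows by induction on the step.

We have $\mathbb E|m^HR\xi|\le C\Delta$. Together with Lemma 3, this shows that the old term increases the expected log-determinant by
$$\mathbb E\ln(1+x^HRx)=\mathbb E\ln(1+b+\hat t)\pm C\sqrt\Delta=\mathbb E\big[\ln(1+b+t)+\kappa(\hat t-t)\big]\pm C\sqrt\Delta.$$

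Now consider the new term. Adding $mm^H/(1+t)$ increases the log-determinant by $\ln(1+b+t)-\ln(1+t)$. It changes $R$ to $R'=R-ww^H$ for some $w$ with $\|w\|\le1$. The matrix $D=\mathbb E[\kappa\xi\xi^H]$ has $\|D\|\le C\Delta$ and $\operatorname{tr}D\le C$. Adding it therefore contributes
$$\operatorname{tr}(R'D)\pm\|D\|\operatorname{tr}D=\operatorname{tr}(RD)\pm C\Delta,$$
and $\mathbb E\operatorname{tr}(RD)=\mathbb E[\kappa\hat t]$.

The old contribution minus the new one is thus $\mathbb E[\ln(1+t)-\kappa t]\pm C\sqrt\Delta$. Summing over the steps gives (15). ∎

### B. Side Information

Put $\epsilon=\epsilon_{\rm MD}+2\epsilon_{\rm FA}$. Fix a value of the common randomness for which the misdetection probability plus twice the false-alarm probability is at most $\epsilon$. Define
$$\Phi(T)=\operatorname{tr}T-\ln|T|-n,$$
$$\gamma(d,b)=\ln(1+d)+\frac b{1+d}=\ln(1+d+b)+\psi\Big(\frac b{1+d}\Big).\tag{16}$$
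The function $\gamma$ is Lipschitz on bounded subsets of $[0,\infty)^2$.

Set $\delta=\lambda^{2/5}$, $N_0=\lfloor4\mathcal E/\delta\rfloor+2$ and $N=KN_0$. Apply Lemma 2 to each user to obtain labels $\tau_k$, means $m_k$ and remainders $\xi_k$. Condition on $\tau=(\tau_1,\dots,\tau_K)$. The users remain independent. Write $\Delta_k=\Delta_N(\xi_k|\tau)$.

Apply Lemma 4 with $A=I$. The map $T\mapsto\mathbb E\tilde F^{-1}$ is continuous and sends the compact convex set $\{0\preceq T\preceq I\}$ into itself. By Brouwer's theorem it has a fixed point $T$. For this $T$, let $Q_0=\tilde F^{-1}$, so that $\mathbb EQ_0=T$. Taking expectations in $\operatorname{tr}(Q_0\tilde F)=n$ gives
$$\sum_k\mathbb E[\kappa_kt_k]=n-\mathbb E\operatorname{tr}Q_0-\sum_k\mathbb E\frac{m_k^HQ_0m_k}{1+t_k}.$$
Substituting this into (15) yields
$$\mathbb E\ln|F|\ge\mathbb E\Big[\Phi(Q_0)+\sum_k\gamma(t_k,m_k^HQ_0m_k)\Big]-C\sum_k\sqrt{\Delta_k}.\tag{17}$$

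Let $Q_k$ be the inverse of $\tilde F$ with the term $m_km_k^H/(1+t_k)$ removed. It is independent of $\xi_k$, and $Q_k-Q_0=ww^H$ with $\|w\|\le1$. Both $w$ and $Q_0m_k$ are scalar multiples of $Q_km_k$, whose direction is independent of $\xi_k$. Hence
$$\mathbb E|m_k^HQ_0\xi_k|+\mathbb E|w^H\xi_k|^2\le C\Delta_k.$$
Also,
$$\mathbb E\,\xi_k^H(\mathbb EQ_k-T)\xi_k\le\|\mathbb E\xi_k\xi_k^H\|\,\mathbb E\|w\|^2\le C\Delta_k.$$
Applying Lemma 3 to $Q_k$, we obtain
$$\mathbb E|\xi_k^HQ_0\xi_k-t_k|+\mathbb E|m_k^HQ_0\xi_k|\le C\sqrt{\Delta_k}.\tag{18}$$

Round $t_k$ up to a multiple $d_k$ of $\delta$. It takes at most $N_0$ values. Let $Q$ be obtained from $Q_0$ by replacing each $t_k$ with $d_k$ in the rank-one terms. Then $Q_0\preceq Q\preceq(1+\delta)Q_0$ and $Q\preceq I$. Moreover,
$$\Phi(Q)-\Phi(Q_0)\le\operatorname{tr}(Q-Q_0)\le\operatorname{tr}(Q_0^{-1}-Q^{-1})\le K\mathcal E\delta.$$

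The side information is $\Theta=(\tau,d_1,\dots,d_K)$. Given $\tau$, each $d_k$ is a function of $W_k$, so the messages are independent given $\Theta$. The following quantities are functions of $\Theta$:
$$Q,\qquad b_k=m_k^HQm_k,\qquad e_k=d_k+b_k\in[0,5\mathcal E+1].$$
Averaging (17) and (18) over $\tau$, and using $\mathbb E\sqrt{\Delta_k}\le\sqrt\delta$, gives
$$\mathbb E\ln|F|\ge\mathbb E\Big[\Phi(Q)+\sum_k\gamma(d_k,b_k)\Big]-CK\sqrt\delta,\tag{19}$$
$$\mathbb E|\xi_k^HQ\xi_k-d_k|+\mathbb E|x_k^HQx_k-e_k|\le C\sqrt\delta.\tag{20}$$

Given $\tau$, pool the $K$ maximizing vectors for each of the $N_0$ values of $d_k$. This gives at most $N$ vectors, and so
$$\mathbb E\,\Delta_K(\xi_k|\Theta)\le\mathbb E\Delta_k\le\delta.\tag{21}$$
Finally, $1/\delta\le2L$, and therefore
$$H(\Theta)\le K\big[2\mathcal E\delta^{-2}\ln(4N)+\ln N_0\big]\le CKL\lambda^{1/5}.\tag{22}$$

### C. The Two Bounds

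A list longer than $2K$ has more than half of its entries false. Replacing such lists by the empty list leaves a misdetection probability of at most $\epsilon$. Fano's inequality for lists then gives
$$H(W_1,\dots,W_K|Y)\le K[\epsilon\ln M+\ln(4K)].$$

Let $S\subset[K]$ be a function of $\Theta$. Then $H(W_S|\Theta,W_{S^c})\ge\mathbb E|S|\ln M-H(\Theta)$. Given $(\Theta,W_{S^c})$, each column of $Y$ has covariance
$$B=I+\sum_{k\in S}\mathbb E[x_kx_k^H|\Theta]+\sum_{k\notin S}x_kx_k^H.$$
The Gaussian maximum-entropy bound gives
$$I(W_S;Y|\Theta,W_{S^c})\le L\,\mathbb E[\ln|B|-\ln|F|].$$
Combining these facts with (22),
$$\rho\,\mathbb E|S|\le\mathbb E[\ln|B|-\ln|F|]+K(\epsilon\rho+C\lambda^{1/5}).\tag{23}$$

*Proof of (9).* Take $S=[K]$. Write the spectral decomposition $Q=\sum_iv_iu_iu_i^H$, and put
$$\mu_i=\frac1{\mathcal E}\sum_k\mathbb E\big[|u_i^Hx_k|^2\,\big|\,\Theta\big].$$
Then $\sum_i\mu_i\le K$. By Hadamard's inequality, $\ln|B|\le\sum_i\ln(1+\mu_i\mathcal E)$.

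The weights $|u_i^Hx_k|^2/\mathcal E$ sum over $i$ to at most one. Concavity of the logarithm gives
$$\ln(1+x_k^HQx_k)\ge\sum_i\frac{|u_i^Hx_k|^2}{\mathcal E}\ln(1+\mathcal Ev_i).$$
By (16), $\gamma(d_k,b_k)\ge\ln(1+e_k)$. Hence (19) and (20) yield
$$\mathbb E\ln|F|+CK\sqrt\delta\ge\mathbb E\sum_i\big[v_i-1-\ln v_i+\mu_i\ln(1+\mathcal Ev_i)\big]\ge\mathbb E\sum_iV(\mu_i\mathsf D_{\mathcal E}).$$
By Lemma 1 and Jensen's inequality,
$$\mathbb E[\ln|B|-\ln|F|]\le\mathbb E\sum_if(\mu_i,\mathcal E)+CK\sqrt\delta\le n\hat f(K/n,\mathcal E)+CK\sqrt\delta.$$
Since $\sqrt\delta=\lambda^{1/5}$, (23) gives (9).

*Proof of (10).* Fix $s\in(0,1]$ and take $S=\{k:se_k-\rho<\ln(1+se_k)\}$. Conditionally on $\Theta$, apply Lemma 4 to the users outside $S$, with
$$T=sQ,\qquad A=I+\sum_{k\in S}\mathbb E[x_kx_k^H|\Theta].$$
Bound the resulting determinant by $\ln|\tilde F|\le\operatorname{tr}(T\tilde F)-\ln|T|-n$. The terms containing $\kappa_k$ cancel, because $\operatorname{tr}(T\,\mathbb E[\kappa_k\xi_k\xi_k^H])=\mathbb E[\kappa_kt_k]$. Using (20) and (21), we obtain
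$$\mathbb E\ln|B|\le\mathbb E\Big[\Phi(sQ)+\sum_{k\in S}se_k+\sum_{k\notin S}\gamma(sd_k,sb_k)\Big]+CK\sqrt\delta.\tag{24}$$

We have $\Phi(sQ)-\Phi(Q)\le n\ln(1/s)$. Since $sb/(1+sd)\le b/(1+d)$ and $\psi$ is increasing, (16) gives
$$\gamma(sd_k,sb_k)-\gamma(d_k,b_k)\le\ln(1+se_k)-\ln(1+e_k).$$
Use this for $k\notin S$, and use $\gamma(d_k,b_k)\ge\ln(1+e_k)$ for $k\in S$. Subtracting (19) from (24) and substituting into (23) gives
$$\mathbb E\sum_k\big[\ln(1+e_k)-\Gamma_\rho(se_k)\big]\le n\ln\frac1s+K\eta.$$
This is (10) for $\nu=\frac1n\mathbb E\sum_k\mathsf D_{e_k}$, a measure that does not depend on $s$. ∎

## Appendix C: Proofs of Lemma 1 and Theorem 3

*Proof of Lemma 1.* Let $v$ be the minimizer in $V(\mu\mathsf D_{\mathcal E})$, and put $y=\mathcal Ev$. Stationarity reads
$$\frac1v=1+\frac{\mu\mathcal E}{1+y},\qquad\text{or equivalently}\qquad\mu=(1+y)\Big(\frac1y-\frac1{\mathcal E}\Big).\tag{25}$$
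Thus $y$ decreases from $\mathcal E$ to $0$ as $\mu$ increases from $0$ to $\infty$. By the envelope theorem,
$$\partial_{\mathcal E}f=\frac1{\mathcal E}\Big(v-\frac1{1+\mu\mathcal E}\Big)>0,\qquad\partial_\mu f=g(y):=\frac1{1+1/y-y/\mathcal E}-\ln(1+y).$$

If $g(y)\ge0$, then
$$1+\frac1y-\frac y{\mathcal E}\le\frac1{\ln(1+y)}\le\frac1y+\frac12.$$
It follows that $y\ge\mathcal E/2$, and hence
$$g'(y)=\frac{y^{-2}+\mathcal E^{-1}}{(1+1/y-y/\mathcal E)^2}-\frac1{1+y}\ge\frac1{1+y/2}-\frac1{1+y}>0.$$
Since $g(\mathcal E)=\psi(\mathcal E)>0$, the function $g$ has a unique zero. It is negative below that zero and increasing above it. This proves the stated shape of $f$, and $g(y)=0$ together with (25) gives (6).

At fixed $y$, $g$ decreases with $\mathcal E$, so its zero increases with $\mathcal E$. Both factors of $\bar\mu$ in (6) decrease with $y$; for the second, this follows from $\ln(1+y)\le y/\sqrt{1+y}$. Hence $\bar\mu$ decreases with $\mathcal E$. ∎

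*Proof of Theorem 3.* For $\mathcal E>\mathcal E_G$, take $\nu=\mu\mathsf D_{\mathcal E}$ and $r'=f(\mu,\mathcal E)/\mu>r$. On the logarithmic branch of $\Gamma_{r'}$, (7) holds by the definition of $V$. On the linear branch, the left side of (7) is at least $\ln(1+\mu\mathcal E)-\mu r'=V(\nu)$. Theorem 1 gives $\mathcal E^*\le\mathcal E_G$.

Conversely, consider codes with $nP\le\mathcal E$ and vanishing errors. By averaging over $\mathrm K_a$, there are values $K=\mu n+o(n)$ for which the conditional errors also vanish. For these values, $\eta\to0$ in Theorem 2. Hence (9) gives $\mu r\le\hat f(\mu,\mathcal E)$.

Suppose now that $\mu\le\bar\mu(\mathcal E_G)$ and $\mathcal E<\mathcal E_G$. With $\mu'=\min\{\mu,\bar\mu(\mathcal E)\}$,
$$\hat f(\mu,\mathcal E)=f(\mu',\mathcal E)<f(\mu',\mathcal E_G)\le f(\mu,\mathcal E_G)=\mu r.$$
So no such codes exist, which proves (11).

It remains to describe the range of loads. If $\mu$ satisfies the condition of the theorem and $\mu_1<\mu$, concavity gives $\mathcal E_G(\mu_1,r)\le\mathcal E_G(\mu,r)$. Since $\bar\mu$ is decreasing, $\mu_1$ also satisfies the condition. All sufficiently small loads satisfy it, because $f(\mu,\mathcal E)/\mu\to\psi(\mathcal E)$ as $\mu\to0$. Finally, if $\mu=\bar\mu(\mathcal E_G(\mu,r))$, every larger load has a larger $\mathcal E_G$ and therefore violates the condition. ∎

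## Appendix D: Proof of Theorem 4

Put $h_r(y)=y$ for $y<a$ and $h_r(y)=y/(1+y)$ for $y\ge a$. Then
$$\Gamma_r(y)-\Gamma_r(sy)=\int_s^1h_r(uy)\,\frac{du}u.\tag{26}$$

### A. Achievability Bound

Let $\mu<\mu^*(r)$. Choose a measure that satisfies (12) and has mass larger than $\mu$. The integrand in (12) is nonnegative, so we may restrict the measure to a bounded set and keep a mass $\mu_1>\mu$. Choose $\theta>1$ and $w\in(0,1)$ with $\theta^2\mu/\mu_1\le1-w$, and set $r'=\psi(\theta a)>r$.

Move each point $y$ to a point $y'\in[\theta y,\theta^2y]$ of a finite geometric grid, and rescale the mass to $\mu$. Call the result $\nu'$. It is supported on $[\theta a,\infty)$.

We have $h_{r'}(uy')\le\theta^2h_r(uy)$ for every $u>0$. If $uy<a$, this follows from $h_{r'}(t)\le t$. If $uy\ge a$, both sides use the branch $t/(1+t)$. By (26),
$$\int\big[\ln(1+y)-\Gamma_{r'}(sy)\big]\,\nu'(dy)\le(1-w)\ln\frac1s,\qquad0<s\le1.$$

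Let $\nu$ be the image of $\nu'$ under $p=y/w$. We check (7) at $v=sw$. For $s\ge1$, $\Gamma_{r'}(pv)=\ln(1+pv)$ on the support of $\nu$, so (7) holds by the definition of $V$. For $s<1$, the left side of (7) is at least
$$\Big[w-1-\ln w+\int\ln(1+pw)\,\nu(dp)\Big]+w\Big(\ln\frac1s-1+s\Big)\ge V(\nu).$$
Theorem 1 now gives $\mathcal E^*<\infty$.

### B. Converse Bound

Suppose $\mathcal E^*<\infty$, and choose $K=\mu n+o(n)$ as in Appendix C. The measures in (10) lie on a fixed compact interval. A subsequence therefore converges weakly to a measure $\nu$ of mass $\mu$ that satisfies
$$\int\big[\ln(1+y)-\Gamma_r(sy)\big]\,\nu(dy)\le\ln\frac1s,\qquad0<s\le1.$$
At $s=1$ the integrand is nonnegative, and it is positive for $y<a$. Hence $\nu$ is supported on $[a,\infty)$ and satisfies (12). Thus $\mu\le\mu^*(r)$. ∎

## Appendix E: Proof of Corollary 1

We drop the subscript $r$ from $h$ and $\Gamma$.

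*Part 1.* For $y\ge a$ and $u\in[s,1]$, we have $h(uy)\ge sa/(1+sa)$. Substituting this into (26) and (12) and letting $s\to1$ gives $\mu^*\le1+1/a$. The measure $\mathsf D_a/a$ satisfies (12), so $\mu^*\ge1/a$.

For $y>a$, the difference $\Gamma(y)-\Gamma(sy)$ is at most $\ln(1/s)$ when $sy\ge a$. Otherwise it is at most $\ln(1/s)+a$, and in that case $\ln(1/s)\ge\ln(y/a)$. So $(1+a/\ln(y/a))^{-1}\mathsf D_y$ satisfies (12). Letting $y\to\infty$ gives $\mu^*\ge1$.

*Part 2.* Condition (13) is monotone in $a$, and its right side diverges at both ends of $(0,1)$. It therefore holds exactly when $a\ge a_c$. It is equivalent to $\Lambda(\theta)\ge0$ for some $\theta\in(0,1)$, where
$$\Lambda(\theta)=\int_0^\infty(h(t)-1)\,t^{\theta-1}dt.$$

Suppose $\Lambda(\theta)\ge0$. Integrate (12) against $\theta^2s^{\theta-1}ds$ over $(0,1]$. The right side becomes one. By (26), the integrand on the left becomes
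$$1+\theta y^{-\theta}\int_0^y(h(t)-1)\,t^{\theta-1}dt\ge1+\theta y^{-\theta}\Lambda(\theta)\ge1,$$
where we used $h<1$ on $[a,\infty)$. Hence $\mu^*\le1$.

Now suppose $\Lambda<0$ on $(0,1)$. The function $\tilde h(z)=h(ae^z)$ has a downward jump of size $c=a^2/(1+a)$ at zero, and a positive derivative $\omega(z)$ elsewhere. Put $\hat\omega(\theta)=\int\omega(z)e^{\theta z}dz$. Integration by parts gives
$$\Lambda(\theta)=\frac{a^\theta}\theta\big(c-\hat\omega(\theta)\big).$$
So $\hat\omega>c$ on $(0,1)$. Also $\hat\omega\ge a>c$ for $\theta\le0$, and $\hat\omega=\infty$ for $\theta\ge1$.

Let $\omega_R$ be the restriction of $\omega$ to $[-R,R]$. The compact sets $\{\theta:\hat\omega_R(\theta)\le c\}$ decrease with $R$ and have empty intersection. Hence $\min\hat\omega_R>c$ for some $R$.

We now use a sine construction familiar from the theory of spreading speeds [17]. As $\beta\to0$, $\beta^{-1}\Im\hat\omega_R(\alpha+i\beta)$ tends to $\hat\omega_R'(\alpha)$, which changes sign at the minimizer of $\hat\omega_R$. By the intermediate value theorem, there are $\alpha$ and $\beta\in(0,\pi/R)$ for which $\hat\omega_R(\alpha+i\beta)$ is real and exceeds $c$.

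Let $\varrho(z)=e^{\alpha z}\sin\beta z$ on $[0,\pi/\beta]$, and $\varrho=0$ elsewhere. The sine is nonpositive on the two adjacent intervals of length $\pi/\beta$. For $z\in[0,\pi/\beta]$, we therefore have
$$\int\omega(u)\varrho(z+u)\,du\ge\int\omega_R(u)e^{\alpha(z+u)}\sin\beta(z+u)\,du=\hat\omega_R(\alpha+i\beta)\,\varrho(z)\ge c\varrho(z).$$
The inequality between the outer terms is trivial for other $z$. It follows that $\Psi(z)=\int\tilde h(z'-z)\varrho(z')\,dz'$ is nonincreasing, since
$$\Psi'(z)=c\varrho(z)-\int\omega(u)\varrho(z+u)\,du\le0.$$
Moreover, $\Psi(0)<\int\varrho$, because $\tilde h<1$ on $[0,\infty)$.

Let $\nu$ be the image of $\varrho(z)\,dz/\Psi(0)$ under $y=ae^z$. Its mass exceeds one. By (26), the left side of (12) equals
$$\frac1{\Psi(0)}\int_0^{\ln(1/s)}\Psi(z)\,dz\le\ln\frac1s.$$
Hence $\mu^*>1$.

*Part 3.* We first compute $\mu_G$. In the notation of (25),
$$f=\ln(v+\mu y)+1-v-\mu\ln(1+y).$$
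Let $\mathcal E\to\infty$. If $\mu<1$, then $y\to\infty$ and $f\to\infty$. If $\mu>1$, then $v\to0$, $y\to1/(\mu-1)$, and $f/\mu$ tends to $\psi(y)/(1+y)$ evaluated at this limit. This last function increases from 0 to 1 on $(0,\infty)$, which gives the stated formula for $\mu_G$. For $1\le r<r_c$, Part 3 now follows from Part 2.

Let $r<1$, so that $\mu_G=1+1/y_0$ with $y_0>a$. For $y>a$, define
$$q(y,s)=\frac{\Gamma(y)-\Gamma(sy)}{\ln(1/s)}.$$
It extends continuously to $s\in[0,1]$, with $q(y,0)=0$ and $q(y,1)=y/(1+y)$. For $0<s<1$,
$$\ln\frac{1+y_0}{1+sy_0}<\frac1{\mu_G}\ln\frac1s,\qquad\ln(1+y_0)+r-sy_0\le\frac1{\mu_G}\ln\frac1s.$$
Equality holds in the second inequality only at $s_0=1/(1+y_0)$. Hence $q(y_0,\cdot)$ has maximum $1/\mu_G$, attained only at $s=1$ and $s=s_0$.

Near $y_0$, $q(y,s_0)$ is a positive multiple of $\ln(1+y)+r-s_0y$. As a function of $t=y/(1+y)=q(y,1)$, this expression has second derivative $-(1+y_0)^2<0$ at $y_0$. Spread the unit mass at $y_0$ symmetrically in $t$ onto two nearby points, and then shift both slightly downward. The resulting probability measure $\pi$ satisfies
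$$\int q(y,s)\,\pi(dy)<q(y_0,s)\qquad\text{for }s=1\text{ and }s=s_0.$$
By continuity and compactness, for small $\varepsilon>0$ the mixture $\pi_\varepsilon=(1-\varepsilon)\mathsf D_{y_0}+\varepsilon\pi$ satisfies $\max_s\int q\,d\pi_\varepsilon<1/\mu_G$. A multiple of $\pi_\varepsilon$ with mass greater than $\mu_G$ therefore satisfies (12). ∎
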